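\documentclass[12pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\s}{_{\mathrm{s}}}
\newcommand{\n}{_{\mathrm{n}}}
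\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Co}[1]{\mathrm{C}^{\circ}_{#1}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Induced Orbits and Decomposition Classes]{Short Proofs for Induced Orbits and Decomposition Classes in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the four main theorems of Summerfield's paper on decomposition classes in the Lie algebra of a connected reductive group. The central one says that, in any characteristic, Lusztig--Spaltenstein induction is independent of the parabolic and preserves codimension. We prove this for all closed irreducible invariant subsets of a Levi subalgebra at once, using one differential and a one-parameter family. The same differential shows that decomposition classes are always locally closed, which answers a question from that paper.
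\end{abstract}

\maketitle

\section{Introduction}

Decomposition classes go back to the work of Borho and Kraft on sheets \cite{BK79}. In characteristic $0$, Borho \cite{B81} described their closures through the Lie algebra version of the induction of Lusztig and Spaltenstein \cite{LS79}. Positive characteristic was taken up by Spaltenstein \cite{S82} and, under restrictions on the prime, by Broer \cite{B98}, Premet and Stewart \cite{PS18}, and Ambrosio \cite{A24}. Summerfield \cite{Su25} has since developed the theory with no such restriction. Our purpose is to give simpler proofs of Theorems 1--4 of \cite{Su25}, and we keep their numbering.

Let $G$ be a connected reductive group over an algebraically closed field $\K$ of characteristic $p \geq 0$, and let $\g = \Lie G$. Write $x = x\s + x\n$ for the Jordan decomposition of $x \in \g$, and $\Co{G}x$ for the identity component of its stabiliser. Elements $x$ and $y$ belong to the same \emph{decomposition class} when $\Co{G}(g \cdot x\s) = \Co{G}y\s$ and $g \cdot x\n = y\n$ for some $g \in G$. Put $\fC_G = \{\Co{G}x\s \mid x \in \g\}$. The class of $x$ is determined by the group $M = \Co{G}x\s$ and the nilpotent orbit $\cO = M \cdot x\n$, and we denote it by $\J(M;\cO)$.

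The first result, proved in \S\ref{sec:classes}, was obtained under the Standard Hypotheses in \cite[Proposition 2.5]{PS18}. Here $\z(\fc_\g x\s)$ is the centre of the centraliser of $x\s$ in $\g$.

\begin{maintheorem}\label{T1}
If $x$ lies in the decomposition class $\J$, then $\dim \J = \dim G \cdot x + \dim \z(\fc_\g x\s)$.
\end{maintheorem}

The main difficulty lies in the next theorem, on which the last two rest. Let $P$ be a parabolic subgroup with Levi factor $L$, and let $\fu_P$ be the Lie algebra of its unipotent radical.

\begin{maintheorem}\label{T2}
For each $L$-orbit $\cO \subseteq \fl = \Lie L$, the set $G \cdot (\cO + \fu_P)$ contains a unique dense $G$-orbit $\Ind_\fl^\g \cO$. It has the following properties.
\begin{itemize}
\item[(i)] It is the same for all parabolic subgroups $P$ with Levi factor $L$.
\item[(ii)] $\Ind_\fl^\g \cO = \Ind_\fm^\g \Ind_\fl^\fm \cO$ for every Levi subgroup $M \supseteq L$.
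\item[(iii)] $\dim \Ind_\fl^\g \cO = \dim \cO + \dim G - \dim L$.
\item[(iv)] $P$ acts transitively on $(\Ind_\fl^\g \cO) \cap (\cO + \fu_P)$.
\end{itemize}
\end{maintheorem}

Borho's method for (i) and (iii) is to move $\cO$ along the centre of $\fl$; Hoffmann \cite{H12} gives a version for conjugacy classes. In bad characteristic, that centre may have no element whose connected stabiliser is $L$. Spaltenstein \cite[\S 2.1]{S82} instead takes an element whose connected stabiliser is proper in $G$, and argues inductively. We use both of these ideas.

Spaltenstein's proof, as written out in \cite[\S 6]{Su25}, has several further stages. It restricts to nilpotent orbits and transfers the problem through an isogeny to the adjoint group. It then identifies the closure of the induced orbit with the nilpotent part of the closed cone over a non-nilpotent orbit, and finds its dimension from the adjoint quotient. A second argument passes to arbitrary orbits.

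None of those stages occurs in \S\ref{sec:induction}, because of three changes. We induce closed subsets rather than orbits, so that nilpotency plays no part. We enlarge $G$ by a torus rather than pass to the adjoint group, so that the set being studied is unchanged. Finally, we keep the deformation parameter as a separate coordinate, so that the induced set is a fibre of an irreducible family over a line. The resulting Theorem~\ref{thm:closed} is more general than (i) and (iii), and its proof does not use the finiteness of the number of nilpotent orbits.

A class $\J(L;\cO)$ is \emph{Levi-type} if $L \in \fC_G$ is a Levi subgroup of $G$. The closures of such classes are computed in \S\ref{sec:levi}. For $X \subseteq \g$, we write $X^\reg$ for the set of points of $X$ whose $G$-orbits have the largest dimension.

\begin{maintheorem}\label{T3}
Let $\J = \J(L;\cO)$ be Levi-type, and let $P$ be a parabolic subgroup with Levi factor $L$.
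\begin{itemize}
\item[(i)] $\overline{\J} = G \cdot \bigl(\z(\fl) + \overline{\cO} + \fu_P\bigr) = \bigcup_{z \in \z(\fl)} \overline{\Ind_\fl^\g (z + \cO)}$.
\item[(ii)] $\overline{\J}$ contains every decomposition class that it meets.
\item[(iii)] $\overline{\J}^{\,\reg} = \bigcup_{z \in \z(\fl)} \Ind_\fl^\g (z + \cO)$.
\end{itemize}
\end{maintheorem}

Our proof of (ii) applies to all classes, Levi-type or not. It follows that all classes are locally closed, which is left open in \cite[\S 7.3]{Su25}.

Order decomposition classes by $\J' \preceq \J$ if $\J' \subseteq \overline{\J}$, order nilpotent orbits in the same way, and order $\fC_G$ by inclusion. In each poset, $a \lessdot b$ means that $b$ covers $a$; these pairs are the edges of the Hasse diagram. In \S\ref{sec:edges} we prove the following.

\begin{maintheorem}\label{T4}
Suppose that $\J' \lessdot \J$, where $\J = \J(L;\cO)$ is Levi-type. Then exactly one of the following holds.
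\begin{itemize}
\item[(I)] $\J' = \J(M;\Ind_\fl^\fm \cO)$ for some $M \in \fC_G$ with $L \lessdot M$.
\item[(II)] $\J' = \J(L;\cO')$ for some nilpotent $L$-orbit $\cO' \lessdot \cO$.
\end{itemize}
\end{maintheorem}

When $p$ is good for $G$, all classes are Levi-type \cite[\S 1.2, Remark 1]{S82}. The theorem then applies to every edge, and this is the statement in \cite{Su25}.

\section{Preliminaries}

\subsection{Notation}

Subgroups are closed, and Lie algebras are denoted by the matching fraktur letters. The dimension of a subset of a variety means that of its closure. For a Levi subgroup $L$, the set of parabolic subgroups of $G$ with Levi factor $L$ is $\fP(G,L)$. The unipotent radical $U_P$ of any $P \in \fP(G,L)$ has dimension $\dim G - \dim P = \frac12(\dim G - \dim L)$.

\subsection{Connected Reductive Algebraic Groups}

Besides elementary algebraic geometry and the theory of root data, we use the following standard facts. Let $T$ be a maximal torus of $G$.

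\begin{itemize}
\item[(F1)] Each semisimple element of $\g$ is conjugate into $\ft$. Each nilpotent element is conjugate into $\fu_B$, for any Borel subgroup $B$ \cite[11.8, 14.26]{B91}.

\item[(F2)] For $z \in \ft$, the group $\Co{G}z$ is reductive, has Lie algebra $\fc_\g z$, and is generated by $T$ and the root subgroups $U_\alpha$ with $\mathrm{d}\alpha(z) = 0$ \cite[Lemma 3.7]{S75}, \cite[9.1]{B91}.

\item[(F3)] A cocharacter $\lambda$ of $G$ defines a parabolic subgroup $P$, with the centraliser $L$ of $\lambda$ as a Levi factor and with $\fu_P$ the sum of the positive weight spaces. All pairs $(P,L)$ arise in this way \cite[\S 8.4]{S98}. Hence, if $H$ is a connected reductive subgroup containing $L$, then $P \cap H \in \fP(H,L)$ and $\fu_{P \cap H} = \fu_P \cap \h$. Also, $U_P$ acts trivially on $\mathfrak{p}/\fu_P$, so $Y + \fu_P$ is $P$-stable whenever $Y \subseteq \fl$ is $L$-stable.

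\item[(F4)] If a closed subset $Z$ of a $G$-variety is stable under a parabolic subgroup, then $G \cdot Z$ is closed \cite[Proposition 0.15]{H95}.

\item[(F5)] The orbits of a unipotent group on an affine variety are closed \cite[2.4.14]{S98}.

\item[(F6)] There are only finitely many nilpotent orbits in $\g$ \cite[\S 2.8, Theorem 1]{J04}.
\end{itemize}

Only (F6) is deep. As in \cite{Su25}, it provides the existence of induced orbits and the finiteness of the set of decomposition classes. We use it for nothing else.

\subsection{Dimension and Closure Results}

Let $H \subseteq G$ be a subgroup, and let $Z \subseteq \g$ be irreducible and $H$-stable. The fibre of the action map $G \times \overline{Z} \to \g$ through $(g,y)$ contains $(gh^{-1}, h \cdot y)$ for all $h \in H$. Therefore
\begin{equation}\label{eq:upper}
\dim G \cdot Z \leq \dim Z + \dim G - \dim H.
\end{equation}

Now let $H$ be connected and reductive, and consider the $H$-stable open subset
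\[
\h^\bullet = \{ y \in \h \mid \ad y \text{ is invertible on } \g/\h \}
\]
of $\h$. For $y \in \h$, the operator $\ad y\s$ is diagonalisable on $\g$ and has the same eigenvalues on $\g/\h$ as $\ad y$. Together with (F2) for $G$ and $H$, this gives
\begin{equation}\label{eq:bullet}
y \in \h^\bullet \iff \fc_\g y\s \subseteq \h \iff \Co{G}y\s = \Co{H}y\s.
\end{equation}

The next lemma is the classical transversality computation behind Harish-Chandra descent and Luna slices. Its group analogue is applied to Jordan classes in \cite{ACE21} and \cite[\S 4]{A24}.

\begin{lemma}\label{lem:slice}
Let $H \subseteq G$ be a connected reductive subgroup.
\begin{itemize}
\item[(i)] The action map $\mu \colon G \times \h^\bullet \to \g$ is open.
\item[(ii)] If $Z \subseteq \h$ is irreducible, $H$-stable and meets $\h^\bullet$, then \eqref{eq:upper} is an equality.
\end{itemize}
\end{lemma}

\begin{proof}
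The differential of $\mu$ at $(1,y)$ is the map $\g \oplus \h \to \g$, $(a,b) \mapsto [a,y] + b$, which is onto by the definition of $\h^\bullet$. By equivariance, $\mu$ is smooth. So it is open, and its non-empty fibres have dimension $\dim H$.

In (ii), replacing $Z$ by $\overline{Z} \cap \h^\bullet$ changes neither $\overline{Z}$ nor $\overline{G \cdot Z}$. The fibres of $G \times Z \to \g$ then lie in fibres of $\mu$, which gives the reverse of \eqref{eq:upper}.
\end{proof}

We also need a closedness statement, for which we follow the argument of \cite[Proposition 2.8]{Su25}.

\begin{lemma}\label{lem:sum}
Let $H \supseteq T$ be a connected reductive subgroup, $V \subseteq \ft$ a subspace fixed pointwise by $H$, and $\cO$ a nilpotent $H$-orbit. Then $V + \overline{\cO}$ is closed and irreducible, of dimension $\dim V + \dim \cO$.
\end{lemma}

\begin{proof}
Addition is injective on the irreducible variety $V \times \overline{\cO}$, by uniqueness of the Jordan decomposition, so only closedness needs proof. Let $B \supseteq T$ be a Borel subgroup of $H$, and $\fn = \fu_B$. The set $V + (\overline{\cO} \cap \fn)$ is $B$-stable and closed in $\ft \oplus \fn$. Its $H$-saturation is $V + \overline{\cO}$ by (F1), and is closed by (F4).
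\end{proof}

\section{Decomposition Classes}\label{sec:classes}

\subsection{Initial Properties}

\begin{lemma}\label{lem:centre}
Let $M \in \fC_G$, and let $T \subseteq M$ be a maximal torus. Then $\z(\fm)$ lies in $\ft$ and is fixed pointwise by $M$. The semisimple elements $z$ with $\Co{G}z = M$ form the dense open subset $\z(\fm)^\reg = \z(\fm) \cap \fm^\bullet$ of $\z(\fm)$.
\end{lemma}

\begin{proof}
As $\z(\fm)$ is $T$-stable, it either lies in $\ft$ or contains a root space $\g_\alpha$ of $\fm$. In the second case, $[\ft,\g_\alpha] = 0$ and $[\g_\alpha,\g_{-\alpha}] = 0$; that is, $\mathrm{d}\alpha = 0$ and $\mathrm{d}\alpha^\vee = 0$. Then $\alpha$ and $\alpha^\vee$ are divisible by $p$ in the character and cocharacter lattices, so $2 = \langle \alpha,\alpha^\vee \rangle \in p^2\mathbb{Z}$, which is absurd.

Thus each $z \in \z(\fm)$ lies in $\ft$, and $\Co{M}z = M$ by (F2). By \eqref{eq:bullet}, the inclusion $M \subseteq \Co{G}z$ is an equality exactly when $z \in \fm^\bullet$. Conversely, a semisimple $z$ with $\Co{G}z = M$ satisfies $\fc_\g z = \fm$, so it lies in $\z(\fm)$. Such elements exist because $M \in \fC_G$.
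\end{proof}

The definition of a decomposition class now reads
\begin{equation}\label{eq:class}
\J(M;\cO) = G \cdot \bigl(\z(\fm)^\reg + \cO\bigr).
\end{equation}
So the classes are irreducible and constructible, and two classes with the same closure meet and are equal. Consequently, $\preceq$ is a partial order, and $\J' \prec \J$ implies $\dim \J' < \dim \J$. By (F1), (F2) and (F6), there are finitely many classes.

\subsection{The Dimension Formula}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $M = \Co{G}x\s$ and $\cO = M \cdot x\n$. The irreducible $M$-stable sets $x\s + \cO$ and $\z(\fm)^\reg + \cO$ lie in $\fm^\bullet$ by \eqref{eq:bullet}, and the second is dense in $\z(\fm) + \overline{\cO}$. Lemmas~\ref{lem:slice}(ii) and~\ref{lem:sum} therefore give
\begin{align}
\dim G \cdot x &= \dim \cO + \dim G - \dim M, \label{eq:orbitdim} \\
\dim \J(M;\cO) &= \dim \z(\fm) + \dim \cO + \dim G - \dim M. \label{eq:classdim}
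\end{align}
Since $\fm = \fc_\g x\s$, the theorem follows by subtraction.
\end{proof}

\subsection{Closures of Decomposition Classes}

\begin{proposition}\label{prop:union}
Let $\J$ be any decomposition class. If $x \in \overline{\J}$, then the whole class of $x$ lies in $\overline{\J}$.
\end{proposition}

\begin{proof}
Let $M = \Co{G}x\s$, so that $x \in \fm^\bullet$. By \eqref{eq:class}, the class of $x$ lies in $G \cdot (x + \z(\fm))$. So it suffices to show that $x$ belongs to the closed set
\[
A = \{ y \in \g \mid y + \z(\fm) \subseteq \overline{\J} \}.
\]

Let $y \in \J \cap \fm^\bullet$. For $z$ in a dense open subset of $\z(\fm)$, we have $y + z \in \fm^\bullet$. This element has semisimple part $y\s + z$ and nilpotent part $y\n$, and \eqref{eq:bullet} gives
\[
\Co{G}(y\s + z) = \Co{M}(y\s + z) = \Co{M}y\s = \Co{G}y\s.
\]
Hence $y + z \in \J$ for these $z$. This shows that $\J \cap \fm^\bullet \subseteq A$.

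If $W$ is an open neighbourhood of $x$ in $\fm^\bullet$, then $G \cdot W$ is open in $\g$ by Lemma~\ref{lem:slice}(i). It therefore meets the $G$-stable set $\J$, and so does $W$. Thus $x \in \overline{\J \cap \fm^\bullet} \subseteq A$.
\end{proof}

\begin{corollary}
In every characteristic, all decomposition classes are locally closed.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:union}, $\overline{\J} \setminus \J$ is the union of the finitely many closed sets $\overline{\J'}$ with $\J' \prec \J$.
\end{proof}

\section{Lusztig--Spaltenstein Induction}\label{sec:induction}

This section does not depend on \S\ref{sec:classes}. Let $L$ be a Levi subgroup and $P \in \fP(G,L)$. For a closed irreducible $L$-stable subset $Y \subseteq \fl$, put
\[
I_P(Y) = G \cdot (Y + \fu_P).
\]
This set is irreducible, and it is closed by (F3) and (F4). Applying \eqref{eq:upper} to the subgroup $P$ gives
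\begin{equation}\label{eq:Iupper}
\dim I_P(Y) \leq \dim Y + \dim G - \dim L.
\end{equation}

\subsection{Existence of the Induced Orbit}

\begin{lemma}\label{lem:exist}
For each $L$-orbit $\cO \subseteq \fl$, the set $G \cdot (\cO + \fu_P)$ contains a unique dense $G$-orbit. This orbit has closure $I_P(\overline{\cO})$, and is nilpotent if $\cO$ is.
\end{lemma}

\begin{proof}
Embed $G$ in some $\mathrm{GL}_n$, with $T$ diagonal, and take $\lambda$ as in (F3). For $y \in \cO$ and $u \in \fu_P$, we have $\lim_{a \to 0} \lambda(a) \cdot (y + u) = y$. So all elements of $G \cdot (\cO + \fu_P)$ have the characteristic polynomial of $y$. Only finitely many elements of $\ft$ have this polynomial, so (F1), (F2) and (F6) show that $G \cdot (\cO + \fu_P)$ is a finite union of orbits. Being irreducible, it contains a dense orbit, which is unique because orbits are open in their closures. Finally, $G \cdot (\cO + \fu_P)$ is dense in the closed set $I_P(\overline{\cO})$.
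\end{proof}

\subsection{Induction of Closed Subsets}

\begin{theorem}\label{thm:closed}
Let $Y \subseteq \fl$ be closed, irreducible and $L$-stable. Then $I_P(Y)$ is independent of $P \in \fP(G,L)$, and has dimension $d = \dim Y + \dim G - \dim L$.
\end{theorem}

\begin{proof}
We use induction on $\dim G - \dim L$, over all triples $(G,L,Y)$. The case $L = G$ is trivial, so let $L \neq G$.

\emph{Step 1: we may assume that $L$ fixes a semisimple element $z \in \fl$ which is not central in $\g$.}
Choose a maximal torus of $L$ and simple roots $\Pi$ of $G$ such that the roots of $L$ have a base $\Pi_L \subsetneq \Pi$. The adjoint group has a cocharacter $\omega$ with $\langle \alpha,\omega \rangle = 0$ for $\alpha \in \Pi_L$ and $\langle \alpha,\omega \rangle = 1$ for $\alpha \in \Pi \setminus \Pi_L$. Through $\omega$, the group $\Gm$ acts on $G$, fixing $L$ pointwise and preserving each root subgroup.

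Replace $G$, $L$ and each $P$ by $G \rtimes \Gm$, $L \times \Gm$ and $P \rtimes \Gm$, keeping the same $Y$. This changes neither $\fu_P$ nor $\dim G - \dim L$. It does not change $I_P(Y)$ either, because $\Gm$ preserves $Y + \fu_P$. The standard generator $z$ of $\Lie \Gm$ acts on $\g_\alpha$ by $\langle \alpha,\omega \rangle$, so it is as required.

\emph{Step 2: the theorem holds for $tz + Y$, for all $t \in \K$ outside a finite set $F$.}
Let $H = \Co{G}z$, so that $L \subseteq H \subsetneq G$. By (F2), (F3) and the inductive hypothesis, the irreducible set
\[
Z = H \cdot (Y + \fu_{P \cap H})
\]
is independent of $P$ and has dimension $\dim Y + \dim H - \dim L$. Since $H$ fixes $z$, the set $tz + Z$ is $H$-stable, and
\[
G \cdot (tz + Z) \subseteq I_P(tz + Y).
\]
Fix $y \in Y$. The determinant of $\ad(tz + y)$ on $\g/\h$ is a non-zero polynomial in $t$, because $\ad z$ is invertible there. Let $F$ be its set of roots. For $t \notin F$, the set $tz + Z$ meets $\h^\bullet$, so the left side of the inclusion has dimension $d$ by Lemma~\ref{lem:slice}(ii). The right side is closed and irreducible, of dimension at most $d$ by \eqref{eq:Iupper}. Hence $I_P(tz + Y) = \overline{G \cdot (tz + Z)}$, which has dimension $d$ and is independent of $P$.

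\emph{Step 3: specialising to $t = 0$.}
Let $G$ act on the second factor of $\K \times \g$, and put
\[
\cX_P = G \cdot \{ (t, tz + v) \mid t \in \K,\ v \in Y + \fu_P \}.
\]
The set in braces is closed, irreducible and $P$-stable, so $\cX_P$ is closed and irreducible by (F4). Its fibre over $t$ is $I_P(tz + Y)$. By irreducibility, $\cX_P$ is the closure of its part over $\K \setminus F$. So Step 2 shows that $\cX_P$ is independent of $P$, and hence so is its fibre $I_P(Y)$ over $0$.

Each fibre is a non-empty proper subset of $\cX_P$ cut out by one equation, and so has dimension $\dim \cX_P - 1$. By Step 2, this common dimension is $d$.
\end{proof}

\subsection{Induction of Orbits}

Parts (ii) and (iv) below are the usual deductions, which go back to \cite{LS79}.

\begin{proof}[Proof of Theorem~\ref{T2}]
Existence and uniqueness are given by Lemma~\ref{lem:exist}. An orbit is determined by its closure, so (i) and (iii) are Theorem~\ref{thm:closed} for $Y = \overline{\cO}$.

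For (ii), take $Q \in \fP(G,M)$ and $R \in \fP(M,L)$. By (i), we may use $P = RU_Q$, for which $\fu_P = \fu_R \oplus \fu_Q$. Since $M$ preserves $\fu_Q$, we have
\[
G \cdot \bigl( M \cdot (\overline{\cO} + \fu_R) + \fu_Q \bigr) = G \cdot (\overline{\cO} + \fu_P).
\]
By Lemma~\ref{lem:exist}, these sets are the closures of the two orbits in (ii).

For (iv), let $x$ lie in the $P$-stable set $(\Ind_\fl^\g \cO) \cap (\cO + \fu_P)$, which is non-empty by construction. By \eqref{eq:upper} and (iii),
\[
\dim P \cdot x \geq \dim G \cdot x - \dim \fu_P = \dim (\cO + \fu_P).
\]
So $P \cdot x$ is dense and open in the irreducible variety $\cO + \fu_P$, and only one $P$-orbit can have this property.
\end{proof}

\section{Levi-Type Decomposition Classes}\label{sec:levi}

From now on, fix a Levi-type class $\J = \J(L;\cO)$ and some $P \in \fP(G,L)$. If $M \in \fC_G$ contains $L$, then $L$ is a Levi subgroup of $M$ by (F3), so we may define
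\[
\J_M = \J(M;\Ind_\fl^\fm \cO).
\]
In particular, $\J_L = \J$. One dimension count gives the closures of all these classes, and both remaining theorems follow from it.

\begin{proposition}\label{prop:JM}
We have $\overline{\J_M} = G \cdot \bigl(\z(\fm) + \overline{\cO} + \fu_P\bigr)$, and this set has dimension $\dim \z(\fm) + \dim \cO + \dim G - \dim L$.
\end{proposition}

\begin{proof}
By \eqref{eq:classdim} and Theorem~\ref{T2}(iii), the class $\J_M$ has the stated dimension. By Lemmas~\ref{lem:centre} and~\ref{lem:sum}, the set $Y = \z(\fm) + \overline{\cO}$ is a closed irreducible $L$-stable subset of $\fl$, of dimension $\dim \z(\fm) + \dim \cO$. So $I_P(Y)$ is closed and irreducible, and $\dim I_P(Y) \leq \dim \J_M$ by \eqref{eq:Iupper}. It contains $\J_M$, because
\[
\z(\fm) + \Ind_\fl^\fm \cO \subseteq M \cdot \bigl(\z(\fm) + \cO + \fu_{P \cap M}\bigr) \subseteq I_P(Y).
\]
Therefore $I_P(Y) = \overline{\J_M}$.
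\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Taking $M = L$ gives the first equality in (i). Hence $\overline{\J}$ is the union of the sets $I_P(z + \overline{\cO})$ for $z \in \z(\fl)$, and Lemma~\ref{lem:exist} gives the second equality. Part (ii) is a case of Proposition~\ref{prop:union}.

By Theorem~\ref{T2}(iii), the orbits $\Ind_\fl^\g(z + \cO)$ all have the same dimension. By (i), any other orbit in $\overline{\J}$ lies in the boundary of one of them, and so has smaller dimension. This proves (iii).
\end{proof}

\section{The Edges of the Hasse Diagram}\label{sec:edges}

We keep the notation of \S\ref{sec:levi}. If $L \subseteq M_1 \subsetneq M_2$ in $\fC_G$, then $\z(\fm_2) \subsetneq \z(\fm_1)$ by Lemma~\ref{lem:centre}. Proposition~\ref{prop:JM} thus gives the two implications
\begin{equation}\label{eq:monotone}
M_1 \subsetneq M_2 \implies \J_{M_2} \prec \J_{M_1},
\qquad
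\cO_1 \prec \cO_2 \implies \J(L;\cO_1) \prec \J(L;\cO_2),
\end{equation}
where $\cO_1$ and $\cO_2$ are nilpotent $L$-orbits. We now separate the same two cases as \cite[\S 8.2]{Su25}.

\begin{proof}[Proof of Theorem~\ref{T4}]
By Theorem~\ref{T3}(i), the class $\J'$ contains an element $x \in z + y + \fu_P$, with $z \in \z(\fl)$ and $y \in \overline{\cO}$. The group $M = \Co{G}z \in \fC_G$ contains $L$.

Suppose that $M \neq L$. As $z \in \z(\fm)$, Proposition~\ref{prop:JM} shows that $x \in \overline{\J_M}$. So $\J' \preceq \J_M \prec \J$ by Proposition~\ref{prop:union} and \eqref{eq:monotone}. Since $\J' \lessdot \J$, we get $\J' = \J_M$, and \eqref{eq:monotone} leaves no member of $\fC_G$ strictly between $L$ and $M$. Thus (I) holds.

Suppose that $M = L$. Then $z + y \in \fl^\bullet$ by \eqref{eq:bullet}, so $\ad(z + y)$ is invertible on $\fu_P$. The orbit map $U_P \to z + y + \fu_P$ of $z + y$ therefore has surjective differential at the identity. Its image is dense, and closed by (F5), so $x$ is conjugate to $z + y$. Hence $\J' = \J(L;\cO')$ with $\cO' = L \cdot y \subseteq \overline{\cO}$. Here $\cO' \neq \cO$ because $\J' \neq \J$, and \eqref{eq:monotone} leaves no orbit strictly between them. Thus (II) holds.

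Finally, by \eqref{eq:orbitdim} and Theorem~\ref{T2}(iii), the $G$-orbits in $\J'$ and $\J$ have equal dimensions in case (I) and different dimensions in case (II). So the cases exclude each other.
\end{proof}

\end{document}
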